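\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{bigthm}{Theorem}
\renewcommand{\thebigthm}{\Alph{bigthm}}
\newtheorem{bigcor}[bigthm]{Corollary}
\newtheorem*{setupU}{Setup (U)}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{ques}{Question}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\osc}{osc}
\newcommand{\om}{\omega}
\newcommand{\vep}{\varepsilon}
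\newcommand{\dd}{\mathrm{d}}
\newcommand{\dc}{\mathrm{d}^{\mathrm{c}}}
\newcommand{\ddc}{\mathrm{dd}^{\mathrm{c}}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\sing}{\mathrm{sing}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BD}{\mathbb{D}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\CW}{\mathcal{W}}
\newcommand{\CX}{\mathcal{X}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Uniform bounds and continuity for singular Gauduchon metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We bound the Gauduchon factor of every compact irreducible subvariety of a fixed compact hermitian space by the exponential of a constant times its volume. In particular, Gauduchon factors stay bounded in degenerations with arbitrary central fibre. We also prove that the Gauduchon factor of a compact hermitian variety is continuous on the normalization, with a logarithmic modulus of continuity. Examples show that neither the exponential bound nor the logarithmic type of the modulus can be improved.
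\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $(X,\om)$ be a compact hermitian manifold of dimension $n\ge2$. Gauduchon \cite{Gau77} showed that the equation
\begin{equation}\label{eq:G}\tag{G}
\ddc(\rho\,\om^{n-1})=0
\end{equation}
has a positive solution $\rho$, unique up to scaling. It is called the \emph{Gauduchon factor}, and $\rho^{\frac1{n-1}}\om$ is a \emph{Gauduchon metric}. Such metrics give a meaning to the degree of a vector bundle \cite{LY87}, and they are a basic tool for Monge--Amp\`ere type equations on non-K\"ahler manifolds \cite{TW10,STW17}.

\smallskip

The study of \eqref{eq:G} on singular spaces began with the work of Pan \cite{Pan22}. He considered a family $\CX\to\BD$ which is smooth over the punctured disk and has an \emph{irreducible and reduced} central fibre $X_0$. He proved that the Gauduchon factors of the smooth fibres are uniformly bounded, and that a subsequence converges on $X_0^\reg$ to a bounded solution. In \cite{Pan25} he obtained a bounded solution on every compact hermitian variety, smoothable or not. Chen and Zhang \cite{CZ26} extended this to $k$-Gauduchon metrics.

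\smallskip

These results leave two points open. First, the estimates in all three papers depend on a Poincar\'e constant. This constant is unbounded when the fibres break into several components \cite{Yos97}; in K\"ahler degenerations it grows like $\log(1/|t|)$, by Dai--Yoshikawa \cite{DY25} and Cao \cite{Cao26}. Second, near $X^\sing$ they only show that $\rho$ lies between two positive constants. Continuity is not a formal consequence of the equation. Mosca proves that bounded harmonic functions have a limit at an isolated subanalytic singularity under Harnack-type conditions \cite{Mos26a}, but he also gives a real semialgebraic germ with connected link on which this fails \cite{Mos26b}.

\begin{ques}
Do Gauduchon factors remain bounded in an arbitrary degeneration? Are they continuous across the singular set?
\end{ques}

We answer both parts. Throughout, a \emph{variety} is an irreducible reduced complex space. A \emph{Gauduchon factor} of a compact hermitian variety $X$ is any positive smooth solution of \eqref{eq:G} on $X^\reg$, with no growth condition. It is \emph{normalized} if its infimum is $1$. The first result does not even require a family.

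\begin{setupU}
Fix a reduced complex space $Y$ with a hermitian metric $\om$, a compact set $K\subset Y$, and an integer $n\ge2$. Let $X$ be any $n$-dimensional compact subvariety of $Y$ contained in $K$, with the restricted metric.
\end{setupU}

\begin{bigthm}\label{thm:A}
In Setup (U), $X$ has a Gauduchon factor $\rho$, unique up to scaling, and
\[
\sup_{X^\reg}\rho\ \le\ \exp\big(C\Vol_\om(X)\big)\,\inf_{X^\reg}\rho ,
\]
where $C$ depends only on $(Y,\om)$, $K$ and $n$.
\end{bigthm}

The existence of a bounded factor, and its uniqueness among bounded ones, are due to Pan \cite{Pan22,Pan25}. The new points are the estimate and the absence of any growth condition. The estimate removes all hypotheses on the central fibre from \cite[Theorem~A(i)]{Pan22}.

\begin{bigcor}\label{cor:B}
Let $\pi:\CX\to T$ be a proper holomorphic map of reduced complex spaces whose fibres have dimension at most $n$, and let $\om$ be a hermitian metric on $\CX$. For each compact set $T_0\subset T$ there is a constant $C_G$ with the following property: the normalized Gauduchon factor of any $n$-dimensional irreducible component of any fibre over $T_0$ takes its values in $[1,C_G]$.
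\end{bigcor}

The idea is to localize the usual energy estimate in the \emph{range} of $\log\rho$. The Sobolev inequality then forces every slab $\{|\log\rho-a|<B\}$ of a fixed width to be empty or to carry a definite volume. Only boundedly many disjoint slabs fit in $X$, and no Poincar\'e inequality is needed.

\smallskip

We turn to the behaviour at the singular set. Write $d_\om$ for the Riemannian distance of $(X^\reg,\om)$.

\begin{bigthm}\label{thm:C}
The Gauduchon factor $\rho$ of a compact hermitian variety $(X,\om)$ extends continuously to the normalization of $X$. Moreover, there are $C,\alpha>0$ such that
\begin{equation}\label{eq:L}\tag{L$_\alpha$}
|\rho(x)-\rho(x')|\le\frac{C}{|\log d_\om(x,x')|^{\alpha}}
\qquad\text{for } x,x'\in X^\reg \text{ with } 0<d_\om(x,x')\le\tfrac12 .
\end{equation}
\end{bigthm}

The singularities are arbitrary, and need not be isolated. Combining the two theorems, we upgrade the subsequential convergence on $X_0^\reg$ in \cite{Pan22} to uniform convergence of the whole family.

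\begin{bigcor}\label{cor:D}
Let $\pi:(\CX,\om)\to\BD$ be as in \cite[Setup (S)]{Pan22}: $\CX$ is an $(n+1)$-dimensional hermitian variety, $\pi$ is proper and surjective with connected fibres and is smooth over $\BD^*$, and the fibre $X_0$ is irreducible and reduced. If $X_0$ is locally irreducible (for instance normal), then the normalized Gauduchon factors of the fibres form a continuous function on $\CX$.
\end{bigcor}

For Theorem~\ref{thm:C}, we show that the scale-invariant energy of $\rho$ on balls of radius $r$ is integrable against $\dd r/r$. We also show that an energy much smaller than $1/\log(1/r)$ cannot separate two parts of a connected piece of $X^\reg$ at scale $r$. This is just enough, because $\int_0\dd r/(r\log(1/r))$ diverges. The logarithm reflects the actual behaviour of $\rho$.

\begin{bigthm}\label{thm:E}
Let $n\ge2$.
\begin{enumerate}
\item There are a compact hermitian manifold $(Y,\om)$, a constant $c>0$ and submanifolds $X_\vep\simeq\BP^n$ with $\Vol_\om(X_\vep)\to\infty$ as $\vep\to0$, whose Gauduchon factors satisfy
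$\sup\rho_\vep\ge\exp(c\Vol_\om(X_\vep))\inf\rho_\vep$.
\item For every $\alpha>0$ there is a smoothable $n$-dimensional projective variety with a hermitian metric for which \eqref{eq:L} fails in every neighbourhood of some normal point. In particular, Gauduchon factors need not be H\"older continuous.
\end{enumerate}
\end{bigthm}

Section~\ref{sec:prelim} fixes notation and collects uniform geometric bounds. Theorem~\ref{thm:A} and Corollary~\ref{cor:B} are proved in Section~\ref{sec:bound}, Theorem~\ref{thm:C} and Corollary~\ref{cor:D} in Section~\ref{sec:cont}, and Theorem~\ref{thm:E} in Section~\ref{sec:examples}.

\section{Preliminaries}\label{sec:prelim}

We use $\dc=\frac{\mathrm i}{2}(\bar\partial-\partial)$, so that $\ddc=\mathrm i\partial\bar\partial$. Euclidean balls are written $\BB(q,r)$, and $\BD_r\subset\BC$ is the disk of radius $r$ about $0$. Integrals over a variety are taken over its regular part. Unless stated otherwise, they are taken against $\om^n$.

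\subsection{Metrics on singular spaces}

\begin{defn}
A \emph{hermitian metric} on a reduced complex space is a metric on the regular part which, in local embeddings into open subsets $\Omega\subset\BC^N$, is the restriction of a smooth hermitian metric on $\Omega$.
\end{defn}

Such a metric restricts to analytic subsets (see \cite[\S1]{Dem85}). For a real $1$-form $\eta$ put $J\eta=\frac{\mathrm i}2(\eta^{0,1}-\eta^{1,0})$, so that $\dc f=J\dd f$. On an $n$-dimensional hermitian manifold we set
\[
\ip{\eta}{\eta'}\,\om^n=n\,\eta\wedge J\eta'\wedge\om^{n-1},\qquad \Delta_\om f=\tr_\om\ddc f .
\]
The first expression is a constant multiple of the Riemannian scalar product. The \emph{Lee form} is the real $1$-form $\theta$ defined by $\dd\om^{n-1}=\theta\wedge\om^{n-1}$; it satisfies $|\theta|\le c_n|\dd\om|$. Since $\dc(\rho\om^{n-1})=J(\dd\rho+\rho\theta)\wedge\om^{n-1}$, equation \eqref{eq:G} is equivalent to
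\begin{equation}\label{eq:weak}
\int_X\ip{\dd\varphi}{\dd\rho+\rho\theta}=0\qquad\text{for all Lipschitz $\varphi$ with compact support in }X^\reg .
\end{equation}

\subsection{Cutoff functions}

\begin{lem}[{\cite[Lemma 3.2]{Pan22}}]\label{lem:cutoff}
On a compact hermitian variety $X$ there are $\chi_\vep\in\mathcal C_c^\infty(X^\reg)$ such that $0\le\chi_\vep\le1$, $\chi_\vep\to1$ pointwise on $X^\reg$, and $\int_X|\dd\chi_\vep|^2\to0$ as $\vep\to0$.
\end{lem}

Let $\CW$ be the space of bounded, locally Lipschitz functions $f$ on $X^\reg$ with $\dd f\in L^2$. If $f\in\CW$, then $\chi_\vep f\to f$ in every $L^p$ with $p<\infty$, and $\dd(\chi_\vep f)\to\dd f$ in $L^2$. Hence Sobolev inequalities, and integrations by parts against $L^2$ forms, extend from compactly supported functions to $\CW$.

\subsection{Remarks on the family setting}

Let $A$ be a closed analytic subset of pure dimension $n$ in an open set $\Omega\subset\BC^N$. By Lelong's monotonicity theorem \cite[\S15]{Chi89}, the Euclidean ratio $r^{-2n}\Vol(A\cap\BB(q,r))$ is nondecreasing in $r$. So, for $q$ in a compact subset of $\Omega$ and $r$ small,
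\begin{equation}\label{eq:growth}
\Vol(A\cap\BB(q,r))\le Cr^{2n},
\end{equation}
where $C$ depends on $A$ only through a bound for its volume.

\begin{rmk}\label{rmk:small}
A compact subset of an analytic set of dimension less than $n$ can be covered by finitely many open balls whose radii satisfy $\sum r_i^{2n}<\vep$. Any set obeying \eqref{eq:growth} has volume at most $C\vep$ in the union of these balls.
\end{rmk}

\begin{prop}\label{prop:uniform}
In Setup (U) there are $B,C_S>0$, independent of $X$, such that $|\theta|\le B$ on $X^\reg$ and
\begin{equation}\label{eq:sob}
\Big(\int_X|f|^{\frac{2n}{n-1}}\Big)^{\frac{n-1}n}\le C_S\int_X\big(|\dd f|^2+f^2\big)\qquad\text{for all }f\in\CW .
\end{equation}
\end{prop}

\begin{proof}
Cover $K$ by finitely many relatively compact charts. In each of them $\om$ is comparable to the Euclidean metric and $\dd\om$ is bounded. Restriction to a submanifold does not increase the norm of $\dd\om$, which gives $B$.

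In a chart, $X^\reg$ is a minimal submanifold of Euclidean space. The inequality of Michael and Simon \cite{MS73} therefore gives $\|g\|_{L^{2n/(2n-1)}}\le c_n\|\dd g\|_{L^1}$ for compactly supported $g$. Take $g=|f|^{(2n-1)/(n-1)}$, apply the Cauchy--Schwarz inequality, and patch with a partition of unity on $Y$ chosen independently of $X$. This is the argument used for families in \cite[Proposition 3.8]{DGG23}.
\end{proof}

The next fact is classical.

\begin{lem}\label{lem:vol}
In the situation of Corollary~\ref{cor:B}, the $n$-dimensional volume of the fibres over $T_0$ is bounded.
\end{lem}

\begin{proof}
By properness it suffices to bound the volume near one point $x\in\CX$. Embed a neighbourhood of $x$ in $\BC^N$, with $x=0$. In generic linear coordinates, $x$ is an isolated point of its fibre under $(\pi,p_I)$ for every coordinate projection $p_I:\BC^N\to\BC^n$. These maps are then finite near $x$, so their fibres have boundedly many points in a small neighbourhood of $x$. Finally, $\om^n$ is comparable to $\sum_Ip_I^*\dd\lambda$, where $\dd\lambda$ is the Lebesgue measure.
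\end{proof}

\section{Uniform estimate of Gauduchon factors}\label{sec:bound}

This section rests on the following a priori estimate.

\begin{thm}\label{thm:osc}
Let $(X,\om)$ be a compact hermitian variety of dimension $n\ge2$ and volume $V$. Let $B>0$ be a bound for $|\theta|$, and let $C_S$ satisfy \eqref{eq:sob}. Then every Gauduchon factor satisfies
\[
\osc_{X^\reg}\log\rho\le 2^{2n^2+n+1}\,C_S^{\,n}\,B\,V .
\]
\end{thm}

In contrast with \cite[Theorem 2.1]{Pan22}, no Poincar\'e constant appears, and $B$ bounds the Lee form instead of $\ddc\om^{n-1}$. For subvarieties, both of the latter are controlled by the ambient metric.

\subsection{Proof of Theorem~\ref{thm:osc}}

Set $u=\log\rho$, which is not yet known to be bounded. As in \cite[Lemma 2.4]{Pan22}, we test the equation against functions of $\rho$. Here their derivatives are concentrated on a small range of values.

\begin{lem}\label{lem:slab}
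For every bounded open interval $I\subset\BR$,
\[
\int_{\{u\in I\}}|\dd u|^2\le B^2\Vol\{u\in I\}.
\]
\end{lem}

\begin{proof}
Write $\chi=\chi_\vep$. Taking $\varphi=\chi^2/\rho$ in \eqref{eq:weak} gives
\[
\int_X\chi^2|\dd u|^2=-\int_X\chi^2\ip{\dd u}{\theta}+2\int_X\chi\ip{\dd\chi}{\dd u+\theta}.
\]
By Cauchy--Schwarz, $\|\chi\,\dd u\|_{L^2}$ stays bounded as $\vep\to0$. Thus $\dd u\in L^2$.

Now let $\psi\ge0$ be continuous with compact support in $\BR$, and put $\Psi(t)=-\int_t^\infty\psi(s)e^{-s}\,\dd s$. The function $\Psi$ is bounded and vanishes for large $t$, so $\Psi(t)e^t$ is bounded. Taking $\varphi=\chi\Psi(u)$ gives
\[
\int_X\chi\,\psi(u)\ip{\dd u}{\dd u+\theta}=-\int_X\Psi(u)e^u\ip{\dd\chi}{\dd u+\theta}.
\]
The right side tends to $0$ by Lemma~\ref{lem:cutoff}. Hence $\int\psi(u)|\dd u|^2=-\int\psi(u)\ip{\dd u}{\theta}$, and Cauchy--Schwarz yields $\int\psi(u)|\dd u|^2\le B^2\int\psi(u)$. Let $\psi$ increase to $\one_I$.
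\end{proof}

We now run the standard iteration which derives a lower bound for the volume of balls from a Sobolev inequality (see \cite[Chapter 2]{Heb99}), with slabs in place of balls.

Fix a value $a$ of $u$. Put $m(r)=\Vol\{|u-a|<r\}$ and $\gamma=\frac{n-1}n$. For $0<r\le B$, apply \eqref{eq:sob} and Lemma~\ref{lem:slab} to $f=(r-|u-a|)_+\in\CW$:
\[
(r/2)^2\,m(r/2)^\gamma\le C_S(B^2+r^2)\,m(r)\le2C_SB^2\,m(r).
\]
With $m_j=m(2^{-j}B)$, this reads $m_j\ge4^{-j}(8C_S)^{-1}m_{j+1}^\gamma$. Therefore
\[
m_0\ge m_k^{\gamma^k}\prod_{j=0}^{k-1}\big(4^{-j}(8C_S)^{-1}\big)^{\gamma^j}.
\]
Since $u$ is Lipschitz near a point of $X^\reg$ where $u=a$, we have $m_k\ge c\,2^{-2nk}$ for some $c>0$. Hence $\liminf_k m_k^{\gamma^k}\ge1$. Using $\sum\gamma^j=n$ and $\sum j\gamma^j=n(n-1)$, we obtain
\begin{equation}\label{eq:slabvol}
\Vol\{|u-a|<B\}\ge\mu:=2^{-n(2n+1)}C_S^{-n}\qquad\text{for every }a\in u(X^\reg).
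\end{equation}

As $X^\reg$ is connected, $u(X^\reg)$ is an interval. If its length exceeded $2BV/\mu$, it would contain $\lfloor V/\mu\rfloor+1$ points at mutual distance at least $2B$. The corresponding slabs would be disjoint, and by \eqref{eq:slabvol} their total volume would exceed $V$. So $\osc u\le2BV/\mu$, which proves Theorem~\ref{thm:osc}. \qed

\subsection{Proof of Theorem~\ref{thm:A} and Corollary~\ref{cor:B}}

The estimate in Theorem~\ref{thm:A} follows from Theorem~\ref{thm:osc} and Proposition~\ref{prop:uniform}. Corollary~\ref{cor:B} then follows from Lemma~\ref{lem:vol}, with $Y=\CX$ and $K=\pi^{-1}(T_0)$.

\smallskip\noindent\textbf{Uniqueness.}
Let $\rho,\rho'$ be Gauduchon factors. By Theorem~\ref{thm:osc}, both lie between positive constants. Put $c=\inf\rho'/\rho>0$. Then $\rho'-c\rho$ is a nonnegative solution of \eqref{eq:G}. By Harnack's inequality \cite[Corollary 8.21]{GT}, it is either identically zero or positive. In the second case it has a positive infimum, again by Theorem~\ref{thm:osc}, and this contradicts the choice of $c$.

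\smallskip\noindent\textbf{Existence.}
This is known \cite{Gau77,Pan25}, but for singular $X$ there is now a short argument, since any positive solution will do. Exhaust the noncompact manifold $X^\reg$ by smooth relatively compact domains $\Omega_j$. The operator in \eqref{eq:G} is the formal adjoint of $\Delta_\om$, whose Dirichlet problem on $\Omega_j$ is uniquely solvable. By the Fredholm alternative, \eqref{eq:G} has a solution $\rho_j$ on $\Omega_j$ with boundary value $1$.

Given $0\le g\in\mathcal C_c^\infty(\Omega_j)$, solve $\Delta_\om w=-g$ with $w=0$ on $\partial\Omega_j$. Then $w\ge0$, so its outer normal derivative is nonpositive. Stokes' formula gives
\[
\int_{\Omega_j}\rho_j\,g\,\om^n=-n\int_{\partial\Omega_j}\dc w\wedge\om^{n-1}\ge0 .
\]
Thus $\rho_j\ge0$, and so $\rho_j>0$. Rescale $\rho_j$ to equal $1$ at a fixed point. By Harnack's inequality and interior estimates, a subsequence converges to a positive solution on $X^\reg$. \qed

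\section{Continuity across the singular set}\label{sec:cont}

Let $(X,\om)$ be a compact hermitian variety of dimension $n\ge2$. We consider a smooth function $u\in\CW$ and a bounded $1$-form $F$ on $X^\reg$ such that
\begin{equation}\label{eq:uF}
\int_X\ip{\dd\varphi}{\dd u+F}=0\qquad\text{for all }\varphi\in\CW .
\end{equation}
By Section~\ref{sec:bound}, the Gauduchon factor is an example, with $u=\rho$ and $F=\rho\theta$.

Identify an open subset of $X$ with a closed analytic subset $A$ of an open set $\Omega\subset\BC^N$, where $N>n$ and $\om$ extends to $\Omega$. Fix a compact set $K\subset\Omega$ and a small $r_0>0$. For $x\in A^\reg\cap K$ and $r\le r_0$, define
\begin{gather*}
W(x,r)=\text{the connected component of $A^\reg\cap\BB(x,r)$ containing }x,\\
O(x,r)=\osc_{W(x,r)}u,\qquad E(x,r)=r^{2-2n}\int_{W(x,r)}|\dd u|^2 .
\end{gather*}

\begin{thm}\label{thm:local}
There are $C,\alpha>0$ such that $O(x,r)\le C|\log r|^{-\alpha}$ for all $x\in A^\reg\cap K$ and $r\le r_0$.
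\end{thm}

\subsection{Two local estimates}

If $W$ is a union of components of $A^\reg\cap\BB(q,r)$, $\eta\in\mathcal C_c^\infty(\BB(q,r))$ and $f\in\CW$, then $\one_W\eta f\in\CW$. So \eqref{eq:uF} can be tested on $W$ alone. The first estimate is Moser's.

\begin{lem}\label{lem:moser}
Let $q\in K$, $r\le r_0$ and $a\in\BR$, and let $W$ be a union of components of $A^\reg\cap\BB(q,r)$. Then
\[
\sup_{W\cap\BB(q,r/2)}|u-a|\le C\big(r^{-n}\|u-a\|_{L^2(W)}+r\big).
\]
The constant depends only on the ambient metric, on $\sup|F|$, and on the constants in \eqref{eq:growth} and \eqref{eq:sob}.
\end{lem}

\begin{proof}
Put $v=|u-a|+r$, so that $|F|\le Cv/r$. For $p\ge2$, test \eqref{eq:uF} with $\one_W\eta^2\operatorname{sign}(u-a)(v^{p-1}-r^{p-1})$. Cauchy--Schwarz gives
\[
\int_W|\dd(\eta v^{p/2})|^2\le Cp^2\int_W\big(|\dd\eta|^2+r^{-2}\eta^2\big)v^p .
\]
Combine this with \eqref{eq:sob} and iterate over $p=2(\frac n{n-1})^j$, as in \cite[\S8.6]{GT}. This bounds $v$ on $W\cap\BB(q,r/2)$ by $Cr^{-n}\|v\|_{L^2(W)}$. Conclude with \eqref{eq:growth}.
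\end{proof}

The second estimate uses the classical device of testing against a fundamental solution.

\begin{lem}\label{lem:green}
For $x\in A^\reg\cap K$ and $R\le r_0$,
\[
\int_0^{R/2}E(x,r)\,\frac{\dd r}r\le C_1\big(O(x,R)+R\big)^2 ,
\]
where $C_1$ is independent of $x$ and $R$.
\end{lem}

\begin{proof}
Translate $x$ to $0$, and write $W=W(x,R)$ and $O=O(x,R)$. Let $\beta$ be the constant-coefficient K\"ahler form equal to $\om$ at $0$. It is comparable to the Euclidean form, uniformly in $x$. In this proof, norms and integrals refer to $\beta$. Since $|\om-\beta|\le C|z|$, equation \eqref{eq:uF} becomes
\[
\int_W\ip{\dd\varphi}{\dd u+F'}=0,\qquad |F'|\le C\big(|z|\,|\dd u|+1\big).
\]

For $0<\delta\le R$, put $\varrho=(|z|^2+\delta^2)^{1/2}$ and $G=\varrho^{2-2n}$. On $A^\reg$ we have $\Delta_\beta\varrho^2=n$ and $|\dd\varrho^2|^2\le\varrho^2$, hence $\Delta_\beta G\le0$. Also, \eqref{eq:growth} gives $\int_WG\le CR^2$ and $\int_WG/\varrho\le CR$.

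Choose a cutoff $0\le\eta\le1$ supported in $\BB(0,R)$, equal to $1$ on $\BB(0,R/2)$, with $|\dd\eta|\le C/R$. Put $v=u-u(x)$, so that $|v|\le O$ on $W$. With $\varphi=\one_W\eta^2Gv$, we get
\[
I:=\int_W\eta^2G|\dd u|^2=-\int_W\eta^2v\ip{\dd G}{\dd u}-2\int_W\eta Gv\ip{\dd\eta}{\dd u}-\int_W\ip{\dd\varphi}{F'} .
\]
Since $\eta^2v\,\dd u=\frac12\dd(\eta^2v^2)-v^2\eta\,\dd\eta$, the first term equals
\[
\frac12\int_W\eta^2v^2\Delta_\beta G+\int_Wv^2\eta\ip{\dd G}{\dd\eta}\le CO^2 .
\]
The second term is at most $I/4+CO^2$. For the third, we have $|\dd\varphi|\le\eta^2G|\dd u|+CO\eta G/\varrho$. It is therefore at most
\[
C\int_W\Big(R\,\eta^2G|\dd u|^2+(1+O)\eta G|\dd u|+O\,\frac G\varrho\Big)\le\Big(CR+\frac14\Big)I+C(O+R)^2 .
\]
If $r_0$ is small, we obtain $I\le C(O+R)^2$. Letting $\delta\to0$,
\[
\int_{W\cap\BB(0,R/2)}|z|^{2-2n}|\dd u|^2\le C(O+R)^2 .
\]
The lemma follows from Fubini's theorem, since $W(x,r)\subset W\cap\BB(0,r)$ and $2n-2>0$.
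\end{proof}

\subsection{The cost of crossing a neck}

At scale $r$, a connected piece of $A^\reg$ may consist of several sheets joined by very thin necks. The next proposition shows that a jump of size one between such sheets costs an energy of order at least $1/\log(1/r)$. This is the rate found for the small eigenvalues of K\"ahler degenerations in \cite{DY25,Cao26}. We need it locally and with moving centres, and we prove it by slicing. In this subsection the metric is Euclidean.

\begin{prop}\label{prop:neck}
Let $q_k\in A$ converge in $\Omega$, let $r_k\to0$, and put $A_k=r_k^{-1}(A-q_k)$. After passing to a subsequence, there is an open neighbourhood $Q\Subset\BB(0,1)$ of $0$ with the following property. Let $V_k$ be a connected component of $A_k^\reg\cap Q$, and let $v_k$ be a smooth function on $V_k$ such that $|v_k|\le1$ and
\[
e_k:=\int_{V_k}|\dd v_k|^2=o\Big(\frac1{\log(1/r_k)}\Big).
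\]
Then there are constants $a_k$ such that $\int_{V_k\cap Q'}|v_k-a_k|^2\to0$ for every $Q'\Subset Q$.
\end{prop}

\begin{proof}
Assume $q_k\to0$. Throughout, $k$ is large and constants do not depend on $k$. We use Bishop's theorem \cite{Bis64}, \cite[\S15]{Chi89}: a sequence of analytic sets of pure dimension $d$ with locally bounded volumes has a subsequence converging, in the local Hausdorff sense, to an analytic set which is empty or of pure dimension $d$.

\smallskip\noindent\textbf{Step 1. Choice of coordinates.}
By \eqref{eq:growth} we may assume that $A_k\to Z$ in $\BB(0,2)$. Choose a generic orthogonal projection $\pr:\BC^N\to\BC^n$, so that $0$ is isolated in both $A\cap\ker\pr$ and $Z\cap\ker\pr$. Near $0$, the map $\pr|_A$ is a finite branched covering, of degree $m$ say. It is a local biholomorphism outside the preimage of a hypersurface $\Gamma\subset\BC^n$, possibly empty. Put $\Gamma_k=r_k^{-1}(\Gamma-\pr q_k)$. Passing to a subsequence, $\Gamma_k\to\Gamma_\infty$ in the ball of radius $2$, where $\Gamma_\infty$ is a hypersurface or is empty.

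Choose unitary coordinates $(y,w,\xi)\in\BC^{n-1}\times\BC\times\BC^{N-n}$ with $\pr(y,w,\xi)=(y,w)$, such that near $0$ the $w$-axis meets $\Gamma\cup\Gamma_\infty$ at most at $0$. We can then choose, in this order, a small ball $B_\xi$, a small $s>0$ and a small ball $B_y$, the balls being centred at $0$, so that the sets
\[
P=B_y\times\BD_{4s},\qquad Q=P\times B_\xi\Subset\BB(0,1)
\]
satisfy
\[
Z\cap(\overline P\times\partial B_\xi)=\emptyset,\qquad \Gamma_\infty\cap\big(\overline{B_y}\times\{s\le|w|\le4s\}\big)=\emptyset .
\]
The same relations hold for $A_k$ and $\Gamma_k$. Thus $Z\cap Q\to P$ and $A_k\cap Q\to P$ are proper, hence finite, and the second map is an unbranched covering over $P\setminus\Gamma_k$.

The set $V_k^\circ=V_k\setminus\pr^{-1}(\Gamma_k)$ is the complement of a proper analytic subset in a connected manifold. It is therefore a \emph{connected} covering of $P\setminus\Gamma_k$, with $m_k\le m$ sheets. The pullback by $\pr$ of the Euclidean form of $\BC^n$ is at most the Euclidean form of $\BC^N$. Hence the Dirichlet energy computed in the coordinates $(y,w)$ satisfies
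\begin{equation}\label{eq:flat}
\int_{V_k^\circ}|\nabla_{y,w}v_k|^2\,\dd\lambda(y,w)\le Ce_k .
\end{equation}

\smallskip\noindent\textbf{Step 2. On most slices the branch points are polynomially separated.}
Near $0$, the set $\Gamma$ is the zero set of a Weierstrass polynomial in $w$, of degree $d\ge0$ and without multiple factors. Let $h(y)\not\equiv0$ be its discriminant, with $h=1$ if $d\le1$. For $y$ near $0$, any two of its roots are at distance at least $|h(y)|^{1/2}$.

After a unitary change of $y$, the function $h$ is a unit times a Weierstrass polynomial in $y_1$, of degree $d'$. Let $y_k$ be the $y$-coordinate of $q_k$, and put
\[
h_k(y)=h(y_k+r_ky),\qquad \eta_k=r_k^{d'+1},\qquad G_k=\{y\in B_y:\ |h_k(y)|\ge\eta_k^2\}.
\]
On each line parallel to the $y_1$-axis, $|h_k|\ge c\,r_k^{2d'}$ outside $d'$ disks of radius $r_k$. Thus $B_y\setminus G_k$ has measure $O(r_k^2)$.

The set $\Sigma_y=\{w\in\BD_{4s}:(y,w)\in\Gamma_k\}$ has at most $d$ points, all in $\BD_s$. For $y\in G_k$, they are at mutual distance at least $\eta_k$.

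\smallskip\noindent\textbf{Step 3. The slices are connected.}
This is a Zariski--Lefschetz type argument. Let $S_y$ be the part of $V_k^\circ$ lying over $\{y\}\times\BD_{4s}$; it is a covering of $\BD_{4s}\setminus\Sigma_y$. Let $D_0$ be the disk of centre $2s$ and radius $s/20$. The convex set $H=B_y\times D_0$ misses $\Gamma_k$, so it has $m_k$ lifts $H_1,\dots,H_{m_k}$ to $V_k^\circ$. Each component of $S_y$ meets at least one of them. So the components of $S_y$ define a partition of $\{1,\dots,m_k\}$.

Over the connected set $\{h_k\ne0\}\subset B_y$, the points of $\Sigma_y$ move continuously in $\BD_s$ without colliding. The family $(S_y)$ is therefore locally trivial there, compatibly with the $H_i$, and the partition does not depend on $y$. Each class of the partition then defines an open and closed subset of $V_k^\circ\cap\{h_k\neq0\}$. This set is connected, so there is only one class. Hence $S_y$ is connected whenever $h_k(y)\ne0$.

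\smallskip\noindent\textbf{Step 4. An estimate on one slice.}
Let $\mu_i(y)$ be the mean of $v_k$ on $H_i\cap S_y\simeq D_0$. We claim that for $y\in G_k$,
\begin{equation}\label{eq:slice}
|\mu_i(y)-\mu_j(y)|^2\le C\log(1/r_k)\int_{S_y}|\nabla_wv_k|^2\,\dd\lambda(w).
\end{equation}

Let $R$ be the closed disk $\overline{\BD}_{3s}$ minus the open disks of radius $\eta_k/4$ around the points of $\Sigma_y$. It is a deformation retract of $\BD_{4s}\setminus\Sigma_y$, so its preimage in $S_y$ is connected.

Put $\varrho(w)=\frac1{20}\min\{s,\dist(w,\Sigma_y)\}$. Choose a maximal family of points $w_l\in R$, with $w_0=2s$, such that the disks of centre $w_l$ and radius $\varrho(w_l)/3$ are disjoint. Let $D_l$ be the disk of centre $w_l$ and radius $\varrho(w_l)$. As $\varrho$ is $\frac1{20}$-Lipschitz, this is a Whitney family:
\begin{itemize}
\item the disks $D_l$ cover $R$;
\item the dilated disks $4D_l$ lie in $\BD_{4s}\setminus\Sigma_y$ and have bounded overlap;
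\item if $D_l$ meets $D_{l'}$, their radii are comparable and $D_{l'}\subset4D_l$.
\end{itemize}
The number of disks is at most a constant times the integral of $\varrho^{-2}$ over $\{w\in\BD_{4s}:\dist(w,\Sigma_y)\ge\eta_k/8\}$. This is at most $C\log(1/r_k)$.

The lifts of the $D_l$ to $S_y$ cover the connected preimage of $R$, and each of them meets it. So any two lifts of $D_0$ are joined by a chain of at most $Cm\log(1/r_k)$ distinct lifts, in which consecutive members intersect. The Poincar\'e inequality on a planar disk is scale invariant. It bounds the squared difference of the means of $v_k$ on two consecutive members by $C$ times the energy on the corresponding lift of $4D_l$. Summing along the chain, using Cauchy--Schwarz and the bounded overlap, gives \eqref{eq:slice}.

\smallskip\noindent\textbf{Step 5. Conclusion.}
Let $a_{k,i}$ be the mean of $v_k$ on $H_i\simeq H$. By \eqref{eq:flat} and the Poincar\'e inequality on $H$,
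\[
\int_{B_y}|\mu_i-a_{k,i}|^2\,\dd\lambda\le C\int_{H_i}|v_k-a_{k,i}|^2\,\dd\lambda\le Ce_k .
\]
Integrating \eqref{eq:slice} over $G_k$ now gives $|a_{k,i}-a_{k,j}|^2\le Ce_k\log(1/r_k)\to0$. Put $a_k=a_{k,1}$. Then $v_k-a_k\to0$ in $L^2(\dd\lambda)$ on all the $H_i$.

Let $b\Subset P\setminus\Gamma_\infty$ be a ball. Join it to a ball in $H$ by a finite chain of overlapping balls, each relatively compact in the connected set $P\setminus\Gamma_\infty$. For large $k$ these balls miss $\Gamma_k$. Every lift of $b$ to $V_k^\circ$ continues along the chain into some $H_i$. By \eqref{eq:flat} and the Poincar\'e inequality on each ball, $v_k-a_k\to0$ in $L^2(\dd\lambda)$ on all lifts of $b$.

These lifts are graphs of holomorphic maps $b\to B_\xi$. By Cauchy's estimates, their volume forms are at most $C\dd\lambda$ over any smaller ball. Consequently
\begin{equation}\label{eq:away}
\int_{V_k\cap\pr^{-1}(P')}|v_k-a_k|^2\to0\qquad\text{for every compact }P'\subset P\setminus\Gamma_\infty .
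\end{equation}

Finally, fix $Q'\Subset Q$ and $\vep>0$. The set $Z\cap Q\cap\pr^{-1}(\Gamma_\infty)$ has dimension less than $n$, because $\pr$ is finite on $Z\cap Q$. By Remark~\ref{rmk:small}, its intersection with $\overline{Q'}$ has an open neighbourhood $U$ with $\Vol(A_k\cap U)\le\vep$ for all large $k$. Since $A_k\to Z$, the sets $(A_k\cap\overline{Q'})\setminus U$ project into a fixed compact subset of $P\setminus\Gamma_\infty$ for large $k$. As $|v_k-a_k|\le2$, \eqref{eq:away} gives $\limsup_k\int_{V_k\cap Q'}|v_k-a_k|^2\le4\vep$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:local}}

\begin{lem}\label{lem:decay}
There is $c\in(0,r_0)$ with the following property. Let $x\in A^\reg\cap K$, $0<r<c$ and $\Lambda\ge\max\{O(x,r),r/c\}$. If $E(x,r)\le c\Lambda^2/\log(1/r)$, then $O(x,cr)\le\Lambda/2$.
\end{lem}

\begin{proof}
Otherwise the statement fails for $c=1/k$ and some $x_k,r_k,\Lambda_k$. We may assume that $x_k$ converges. Apply Proposition~\ref{prop:neck} with $q_k=x_k$, and let $V_k$ be the component of $A_k^\reg\cap Q$ containing $0$. Then $x_k+r_kV_k\subset W(x_k,r_k)$. So the function
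\[
v_k(z)=\frac{u(x_k+r_kz)-u(x_k)}{\Lambda_k}
\]
satisfies $|v_k|\le1$ on $V_k$, and its energy there is at most $C/(k\log(1/r_k))$. Let $a_k$ be given by the proposition, and fix $\tau>0$ with $\BB(0,\tau)\Subset Q$. After rescaling, Lemma~\ref{lem:moser} yields
\[
\sup_{V_k\cap\BB(0,\tau/2)}|v_k-a_k|\le C\Big(\tau^{-n}\|v_k-a_k\|_{L^2(V_k\cap\BB(0,\tau))}+\frac{\tau r_k}{\Lambda_k}\Big)\longrightarrow0 .
\]
For large $k$, the rescaling of $W(x_k,r_k/k)$ lies in $V_k\cap\BB(0,\tau/2)$. Hence $O(x_k,r_k/k)/\Lambda_k\to0$, a contradiction.
\end{proof}

We conclude with a pigeonhole argument in the style of the Courant--Lebesgue lemma. Fix $x$, and put $\Lambda(R)=O(x,R)+R^{1/2}$. Choose $L>2$ with $c\log(L/2)>C_1$, and let $R\le R_0:=\min\{c,1/4\}$. By Lemma~\ref{lem:green},
\[
\int_{R^L}^{R^2}E(x,r)\frac{\dd r}r\le C_1\Lambda(R)^2<\int_{R^L}^{R^2}\frac{c\,\Lambda(R)^2}{\log(1/r)}\,\frac{\dd r}{r}.
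\]
So some $r\in[R^L,R^2]$ satisfies the hypotheses of Lemma~\ref{lem:decay} with $\Lambda=\Lambda(R)$. Since $cr\ge R^{L+1}$, we get $O(x,R^{L+1})\le\Lambda(R)/2$. Also $R^{(L+1)/2}\le R^{1/2}/4$. Therefore
\[
\Lambda(R^{L+1})\le\tfrac34\Lambda(R).
\]
Iterating from $R_0$, and using that $\Lambda$ is nondecreasing and bounded, we find $\Lambda(r)\le C|\log r|^{-\alpha}$ with $\alpha=\log(4/3)/\log(L+1)$. All constants are independent of $x$. \qed

\subsection{Proof of Theorem~\ref{thm:C} and Corollary~\ref{cor:D}}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Cover $X$ by the interiors of finitely many compact sets $K$ as above, and apply Theorem~\ref{thm:local} to $u=\rho$. If $\delta=d_\om(x,x')$ is small, a path in $X^\reg$ of length less than $2\delta$ from $x$ to $x'$ stays in $\BB(x,C\delta)$. So $x'\in W(x,C\delta)$, and \eqref{eq:L} follows.

Let $\nu$ be the normalization map. Each point of the normalization has arbitrarily small connected neighbourhoods $U$, and $U\cap\nu^{-1}(X^\reg)$ is connected by normality. Its image lies in some $W(x,r)$, with $r\to0$ as $U$ shrinks. Thus $\rho\circ\nu$ has a limit at every point, and these limits define a continuous extension.
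\end{proof}

\begin{rmk}
The normalization cannot be replaced by $X$. Take a compact hermitian manifold whose Gauduchon factor differs at two points, and identify these points so as to obtain two transversal branches. The metric descends, but the factor does not.
\end{rmk}

\begin{proof}[Proof of Corollary~\ref{cor:D}]
Since $X_0$ is locally irreducible, its normalization map is a homeomorphism. So $\rho_0$ is continuous on $X_0$. Let $t_j\to0$ with $t_j\neq0$. The map $\pi$ is a submersion along $X_0^\reg$, and $1\le\rho_{t_j}\le C_G$. By interior estimates, as in \cite[Theorem 3.1]{Pan22}, a subsequence converges smoothly in local trivializations to a Gauduchon factor of $X_0$. By uniqueness, this limit is $\kappa\rho_0$ for some $\kappa>0$.

Let $x_j\in X_{t_j}$ converge to $p\in X_0$, and work in a local embedding of $\CX$ at $p$. By Lemma~\ref{lem:vol}, the bound \eqref{eq:growth} is uniform in $t$. We use Remark~\ref{rmk:small} near $X_0^\sing$ and the smooth convergence elsewhere. For small $r$, this gives
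\[
\limsup_j\int_{X_{t_j}\cap\BB(p,r)}|\rho_{t_j}-\kappa\rho_0(p)|^2\le Cr^{2n}\Big(\osc_{X_0\cap\BB(p,2r)}\rho_0\Big)^2 .
\]
The constant in Lemma~\ref{lem:moser} is also uniform in $t$. Hence
\[
\limsup_j|\rho_{t_j}(x_j)-\kappa\rho_0(p)|\le C\Big(\osc_{X_0\cap\BB(p,2r)}\rho_0+r\Big),
\]
and letting $r\to0$ shows that $\rho_{t_j}(x_j)\to\kappa\rho_0(p)$.

Taking for $x_j$ minimum points of $\rho_{t_j}$, we get $\kappa\le1$. Taking $p\in X_0^\reg$ with $\rho_0(p)$ close to $1$, we get $\kappa\ge1$. So $\kappa=1$ for every convergent subsequence, which proves continuity along $X_0$. The same argument applies along every other fibre.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Proof of Theorem~\ref{thm:E}(i)}

We use the simplest Schottky-type quotient of a domain in projective space (cf.\ \cite{Nor86}):
\[
Y=\big\{[a:b]\in\BP^{2n+1}:\ a,b\in\BC^{n+1}\setminus\{0\}\big\}\big/\ [a:b]\sim[2a:b].
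\]
It is a bundle of elliptic curves over $\BP^n\times\BP^n$. Put $t=\log(|a|^2/|b|^2)$. The form $\dd t$ descends to $Y$ and is nonzero along the fibres. Hence
\[
\om=\ddc\log|a|^2+\ddc\log|b|^2+\dd t\wedge\dc t
\]
is a hermitian metric on $Y$. For $0<\vep\le\frac12$, let $X_\vep$ be the image of the embedding
\[
\BP^n\ni[z]\longmapsto[(\vep z_0,z_1,\dots,z_n):z].
\]
Write $\kappa=\ddc\log|z|^2$ and $\zeta=(z_1,\dots,z_n)/z_0$. On $X_\vep$ we have
\[
f:=e^t=\frac{\vep^2+|\zeta|^2}{1+|\zeta|^2},\qquad
\om=2\kappa+\ddc t+\dd t\wedge\dc t=2\kappa+f^{-1}\ddc f .
\]

All comparisons below are uniform in $\vep$. On $\{|\zeta|\le\frac12\}$, the form $\ddc f=-(1-\vep^2)\,\ddc(1+|\zeta|^2)^{-1}$ is comparable to $\ddc|\zeta|^2$. So $\om$ is comparable to $(\vep^2+|\zeta|^2)^{-1}\ddc|\zeta|^2$ there. On the rest of $X_\vep$, it is comparable to $\kappa$. It follows that $\Vol(X_\vep)$ is comparable to $\log(1/\vep)$, that $\Vol\{|\zeta|\le\vep\}\ge c$, and that $\tr_\om\kappa\le Cf$.

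Let $\varphi=-f^{-1/2}$. Then
\[
\ddc\varphi=\tfrac12f^{-1/2}\big(\om-2\kappa-\tfrac32\,\dd t\wedge\dc t\big).
\]
The form $\dd t\wedge\dc t$ has rank at most one and is bounded above by $\om$, so its trace is at most $1$. As $n\ge2$ and $f\le1$, we get $\Delta_\om\varphi\ge\frac14f^{-1/2}-C$. By \eqref{eq:G} and Stokes' formula,
\[
0=\int_{X_\vep}\rho_\vep\,\Delta_\om\varphi\ \ge\ \frac c\vep\inf\rho_\vep-C\log(1/\vep)\sup\rho_\vep .
\]
For small $\vep$, this gives $\log(\sup\rho_\vep/\inf\rho_\vep)\ge\frac12\log(1/\vep)\ge c\Vol(X_\vep)$. \qed

\subsection{Proof of Theorem~\ref{thm:E}(ii)}

For $m\ge3$, let $S=\{w=(x,y,z)\in\BC^3:\ xy=z^m\}$, with the metric $\beta=\ddc|w|^2$. The origin is a normal point of $S$.

\begin{lem}\label{lem:harm}
Let $\alpha_0>4/(m-2)$. For small $r_1$, there is a bounded harmonic function $h$ on $S\cap\{0<|w|<r_1\}$ such that
\[
h(r,0,0)=-h(0,r,0)\ge(2|\log r|)^{-\alpha_0}\qquad\text{for }0<r<r_1 .
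\]
\end{lem}

\begin{proof}
Put $\lambda=2/(m-2)$, $s=-\log|w|^2$, $\ell=-\log|x|^2\ge s$, and
\[
b=1-\lambda\,\frac{\ell-s}{s}\le1 .
\]
Let $U$ be the subset of $S\cap\{0<|w|\le r_1\}$ where $x\ne0$ and $b>0$. Define a continuous function by $v=s^{-\alpha_0}b^2$ on $U$, and $v=0$ elsewhere. If $|x|\le|y|$, then $|x|^2\le|z|^m\le|w|^m$, so $\ell\ge ms/2$ and $b\le0$. Thus $U\subset\{|x|>|y|\}$.

We check that $v$ is subharmonic on $U$. On the complex surface $S$,
\[
1\le-|w|^2\Delta_\beta s\le2,\qquad|\dd s|^2\le|w|^{-2},\qquad\Delta_\beta\ell=0 .
\]
Moreover, on $U$,
\[
|\dd\ell|^2=\frac1{|x|^2}\Big(1-\frac{|y|^2}{|x|^2+|y|^2+m^2|z|^{2m-2}}\Big)\ge\frac{e^{\ell-s}}{2|w|^2}.
\]
Viewing $v$ as a function of $(s,\ell)$, we have
\[
v_s=-s^{-\alpha_0-1}\,b\,\big((\alpha_0+2)b-2-2\lambda\big),\qquad
v_{\ell\ell}=2\lambda^2s^{-\alpha_0-2},\qquad
|v_{ss}|+|v_{s\ell}|\le Cs^{-\alpha_0-2}.
\]
Absorbing the mixed term into half of $v_{\ell\ell}|\dd\ell|^2$, we find
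\[
|w|^2s^{\alpha_0+2}\Delta_\beta v\ \ge\ s\,b\,\big((\alpha_0+2)b-2-2\lambda\big)\big(-|w|^2\Delta_\beta s\big)+\frac{\lambda^2}2e^{\ell-s}-C .
\]
Since $\alpha_0>2\lambda$, there is $b_0<1$ with $(\alpha_0+2)b_0>2+2\lambda$. Where $b\ge b_0$, the first term on the right is at least $cs$. Where $b<b_0$, it is at least $-Cs$, while $\ell-s\ge(1-b_0)s/\lambda$. In both cases $\Delta_\beta v>0$ if $r_1$ is small.

Let $\sigma(x,y,z)=(y,x,z)$. The domain $S_\delta=S\cap\{\delta<|w|<r_1\}$ has smooth boundary, because $S$ is weighted homogeneous. Let $h_\delta$ be the harmonic function on $S_\delta$ with boundary values $v-v\circ\sigma$. Then $|h_\delta|\le1$. By uniqueness, $h_\delta$ is odd under $\sigma$ and invariant under the rotations $(x,y,z)\mapsto(e^{\mathrm i\tau}x,e^{-\mathrm i\tau}y,z)$. Hence it vanishes on $\{|x|=|y|\}$.

The maximum principle gives first $h_\delta\ge0$ on $\{|x|>|y|\}$, and then $h_\delta\ge v$ on $U\cap S_\delta$. Let $h$ be a subsequential limit as $\delta\to0$. Since $b=1$ on the $x$-axis, $h$ has the required property.
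\end{proof}

Given $\alpha>0$, choose $m$ and $\alpha_0$ with $4/(m-2)<\alpha_0<\alpha$. We realize $1+\vep h$ as a Gauduchon factor near the origin.

\smallskip\noindent\textbf{A primitive of $h\beta$.}
The map $\mu(\zeta_1,\zeta_2)=(\zeta_1^m,\zeta_2^m,\zeta_1\zeta_2)$ identifies $S$ with the quotient of $\BC^2$ by a cyclic group acting freely outside $0$. On a small ball $\BB\subset\BC^2$, the form $\Theta=\mu^*(h\beta)$ is bounded, and it is $\ddc$-closed outside $0$. It is $\ddc$-closed as a current on all of $\BB$, because cutting off at distance $\delta$ from $0$ produces an error $O(\delta^{-2}\cdot\delta^4)$.

The current $\partial\Theta$ is thus $\bar\partial$-closed. Write $\partial\Theta=\bar\partial\Phi$, where $\Phi$ is a $(2,0)$-current on $\BB$. By elliptic regularity, $\Phi$ is smooth outside $0$. The real form $\Theta-\Phi-\overline\Phi$ is closed, and $H^2(\BB\setminus\{0\},\BR)=0$. So $\Theta=(\dd\gamma)^{1,1}$ for a smooth real $1$-form $\gamma$ on $\BB\setminus\{0\}$. After averaging over the group, $\gamma$ descends, and $h\beta=(\dd\gamma)^{1,1}$ on $\mu(\BB)\setminus\{0\}$.

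\smallskip\noindent\textbf{Globalization.}
Let $X$ be the closure of $S$ in $\BP^3$. It is an irreducible hypersurface, hence smoothable. Choose a K\"ahler form $\om_0$ on $\BP^3$ equal to $\beta$ near $0\in\BC^3$. For instance, take $\om_0=\ddc g(\log|w|^2)$, where $g',g''>0$, with $g'(t)=e^t$ for $t\le-2$ and $g'(t)=e^t/(1+e^t)$ for $t\ge0$.

Let $\chi$ be a cutoff function supported in $\mu(\BB)$ and equal to $1$ near $0$. Set
\[
\om_{\mathrm G}=\om_0+\vep\big(\dd(\chi\gamma)\big)^{1,1},\qquad\rho=1+\vep\chi h,\qquad\om=\rho^{-1}\om_{\mathrm G}.
\]
Near $0$ we have $\om_{\mathrm G}=(1+\vep h)\beta$. For small $\vep>0$, both $\rho$ and $\om_{\mathrm G}$ are therefore positive on $X^\reg$, and $\om=\om_0$ outside a compact subset of $X^\reg$. Thus $\om$ is a hermitian metric on $X$. The $(1,1)$-part of an exact form is $\ddc$-closed, so $\ddc(\rho\om)=0$. Hence $\rho$ is the Gauduchon factor of $\om$.

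The points $p_r=(r,0,0)$ and $p_r'=(0,r,0)$ can be joined in $X^\reg$ by following the two axes and a short arc near the origin. So $d_\om(p_r,p'_r)\le Cr$. On the other hand, Lemma~\ref{lem:harm} gives
\[
\rho(p_r)-\rho(p'_r)\ge2\vep\,(2|\log r|)^{-\alpha_0}
\]
for small $r$. Since $\alpha_0<\alpha$, \eqref{eq:L} fails near $0$. This settles the case $n=2$.

For $n>2$, take $X\times\BP^{n-2}$ with the metric $\om+\kappa$, where $\kappa$ is K\"ahler. The form $\rho\,(\om+\kappa)^{n-1}$ is a linear combination of $\rho\om\wedge\kappa^{n-2}$ and $\rho\om^2\wedge\kappa^{n-3}$. Both are $\ddc$-closed, so the Gauduchon factor is again $\rho$. \qed

\end{document}
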